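\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\tto}{\longrightarrow}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}
\title{Asymptotic moduli of convexity and nonlinear quotient maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dilworth, Kutzarova, Lancien and Randrianarivony bounded the $(\beta)$-modulus of the domain of a uniform quotient map by the modulus of asymptotic uniform smoothness of its range. We show that, when the domain is isomorphic to a space with property $(\beta)$, the range inherits its modulus of asymptotic uniform convexity after renorming. A separable range even inherits it as a lower bound for the $(\beta)$-modulus. For Lipschitz quotients only constants are lost. For uniform quotients one loses a factor which tends to zero as slowly as desired, and this is optimal. We also answer, for separable spaces, a question of Baudier and Gartland on umbel convexity.
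\end{abstract}
\subjclass[2020]{Primary 46B80; Secondary 46B03, 46B20}

\maketitle

\section{Introduction}

A map $T$ from a metric space $S$ onto a metric space $Y$ is a \emph{uniform quotient} map if it is uniformly continuous and to each $r>0$ corresponds a $\rho>0$ with $B(Ts,\rho)\subset T(B(s,r))$ for all $s\in S$. It is a \emph{Lipschitz quotient} map if it is Lipschitz and $\rho$ can be taken proportional to $r$. For us $S$ is a subset of a Banach space $X$, the range $Y$ is a Banach space, and $T$ is Lipschitz for large distances. The last condition is automatic when $S=X$.

Lima and Randrianarivony \cite{LR} brought property $(\beta)$ of Rolewicz into this subject. Their method was made quantitative by Dilworth, Kutzarova, Lancien and Randrianarivony \cite[Theorem 3.1 and Corollary 3.2]{DKLR}, who obtained
\begin{equation}\label{old}
\tfrac23\,\ov\beta_X(t/K)\le \ov\rho_Y(t)\qquad(0<t\le 1)
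\end{equation}
for some constant $K$. (The moduli are recalled in the next section.) They could replace $\ov\rho_Y$ by $\ov\delta_Y$ when $Y$ is separable and has Kalton's property $(M)$. Zhang \cite{Z1} extended \eqref{old} to coarse quotients.

It was later shown that if $X$ has property $(\beta)$, then $Y$ has an equivalent norm with property $(\beta)$ \cite{DKR,DKLR2,Z2}; for coarse Lipschitz embeddings see \cite{BKL}. These theorems are qualitative, and an example of Kalton \cite{K1} shows that the power type of the $(\beta)$-modulus need not pass to $Y$ \cite{DKR}. On the quantitative side, Kalton \cite{K2} estimated the spreading models of a space which coarse Lipschitz embeds into an asymptotically uniformly convex space. Baudier and Gartland \cite{BG} introduced umbel $p$-convexity, a metric consequence of a $(\beta)$-modulus of power type $p$ which does pass to nonlinear quotients. They asked whether it yields $(\beta)$-norms of every power type $q>p$.

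Here we determine how much of the modulus passes to $Y$. Suppose that $X$ is isomorphic to a space with property $(\beta)$; otherwise $\ov\beta_X$ vanishes on $(0,1)$ and \eqref{old} is void. For separable $Y$ we construct an equivalent norm $|\cdot|$ on $Y$ with
\begin{equation}\label{new}
\varphi(t)\,\ov\delta_X(t/K)\le \ov\beta_{|\cdot|}(t)\qquad (0<t\le1).
\end{equation}
For Lipschitz quotients $\varphi=1$. For uniform or coarse quotients $\varphi$ is any prescribed nondecreasing function from $(0,1]$ to $(0,1]$ which tends to $0$ at $0$. By Kalton's example this factor cannot be removed. Up to constants $\ov\beta\le\ov\delta\le\ov\rho$, so \eqref{new} has a larger modulus than \eqref{old} on the left and a smaller one on the right. For nonseparable $Y$ we obtain \eqref{new} with $\ov\delta_{|\cdot|}$ on the right.

The proof has two independent parts. Section \ref{nonlinear} transfers the modulus $\ov\delta$ from $X$ to $Y$. Section \ref{linear} is linear, and converts $\ov\delta$ into $\ov\beta$ at the cost of constants only. They are combined in Section \ref{iso}, where we also answer the question of Baudier and Gartland for separable spaces.

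\section{Asymptotic moduli}

The spaces $X$ and $Y$ are real and infinite-dimensional. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere. With $Z$ ranging over the closed finite-codimensional subspaces of $X$, Milman's moduli are
$$\ov\delta_X(t)=\inf_{x\in S_X}\sup_Z\inf_{z\in S_Z}\|x+tz\|-1,\qquad
\ov\rho_X(t)=\sup_{x\in S_X}\inf_Z\sup_{z\in S_Z}\|x+tz\|-1.$$
The norm is \emph{asymptotically uniformly convex} (AUC) if $\ov\delta_X(t)>0$ for all $t>0$, and \emph{asymptotically uniformly smooth} (AUS) if $\ov\rho_X(t)=o(t)$ at $0$. For $0<t\le1$ let
$$\ov\beta_X(t)=1-\sup\Big\{\inf_n\frac{\|x+x_n\|}2:\ x,x_n\in B_X,\ \inf_{n\ne m}\|x_n-x_m\|\ge t\Big\}.$$
Property $(\beta)$ means that $\ov\beta_X>0$ on $(0,1]$. The modulus $\ov\delta_X$ or $\ov\beta_X$ has \emph{power type} $p$ if it dominates a positive multiple of $t^p$ on $(0,1]$. For $\ov\beta_X$ this is called property $(\beta_p)$.

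We rely on the following known results.
\begin{enumerate}
\item[(A)] $\ov\beta_X(t)\le\ov\delta_X(2t)$ for $0<t\le\frac12$ \cite{DKR}. If $\ov\beta_X(t)>0$ for some $t<1$, then $X$ has an equivalent norm with property $(\beta)$ \cite[Theorem 1.2]{BL}.
\item[(B)] A space with property $(\beta)$ is reflexive and has an equivalent AUS norm; see \cite[Theorem 4.2]{DKLR2} or \cite{BL}.
\item[(C)] A separable space with property $(\beta)$ embeds isomorphically into a reflexive space with a finite-dimensional decomposition (FDD) such that, for some $1<q\le p<\infty$ and all finite sequences $(w_j)$ of successive blocks,
$$\Big(\sum\|w_j\|^p\Big)^{1/p}\le\Big\|\sum w_j\Big\|\le\Big(\sum\|w_j\|^q\Big)^{1/q}.$$
This is part of \cite[Theorem 6.3]{DKLR}, and rests on \cite{OS}.
\item[(D)] If $X$ has an equivalent norm with property $(\beta)$, and $Y$ is a uniform or coarse quotient of a subset of $X$ by a map which is Lipschitz for large distances, then $Y$ has an equivalent norm with property $(\beta)$ \cite[Theorem 4.4]{Z2}.
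\end{enumerate}

By a \emph{null family} we mean a bounded family $(v_i)$ which tends weakly to $0$ along an ultrafilter $\U$ on its index set. Limits in $i$ are taken along $\U$, and ``almost all $i$'' refers to $\U$.

\begin{lem}\label{moduli}
The number $\ov\delta_X(t)$ is the infimum of $\lim\|x+v_i\|-1$ over all $x\in S_X$ and all null families with $\lim\|v_i\|=t$. The function $\ov\delta_X$ is nonnegative and $1$-Lipschitz, and $\ov\delta_X(t)/t$ is nondecreasing and at most $1$. If $x\in X$ and $(v_i)$ is a null family with $\lim\|v_i\|=b$, then
\begin{align}
\lim\|x+v_i\|&\ge\|x\|+\ov\delta_X(b)&&\text{if }\|x\|\le1,\label{gain}\\
\lim\|x+v_i\|&\ge\big(1-\ov\delta_X(\tau)\big)\|x\|+\frac{\ov\delta_X(\tau)}{\tau}\,b&&\text{for all }\tau>0.\label{affine}
\end{align}
\end{lem}

\begin{proof}
The distance from a null family to each closed finite-codimensional $Z$ tends to $0$. Conversely, vectors $v_{Z,n}\in tS_Z$ which minimize $\|x+v\|$ to within $1/n$ form a weakly null net. This gives the first assertion. The second follows because, when $\lim\|v_i\|=1$, the function $t\mapsto\lim\|x+tv_i\|-\|x\|$ is convex, nonnegative, $1$-Lipschitz and zero at $0$.

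The two inequalities are clear for $x=0$. Otherwise $\lim\|x+v_i\|\ge\|x\|+\|x\|\ov\delta_X(b/\|x\|)$. Then \eqref{gain} follows from the monotonicity of $\ov\delta_X(t)/t$, and \eqref{affine} from its consequence $\ov\delta_X(u)\ge\ov\delta_X(\tau)(u/\tau-1)$, valid for all $u\ge0$.
\end{proof}

\section{Asymptotic uniform convexity and uniform quotient maps}\label{nonlinear}

We first isolate the two properties of quotient maps that we use. Let $\emptyset\ne S\subset X$, $D\ge1$ and $a\ge0$. Call $T:S\tto Y$ a \emph{$(D,a)$-quotient} if
\begin{enumerate}
\item[(Q1)] $\|Ts-Ts'\|\le D\|s-s'\|+a$ for all $s,s'\in S$;
\item[(Q2)] for all $s\in S$ and $y\in Y$ there is $s'\in S$ with $\|s'-s\|\le\|y\|$ and $\|Ts'-Ts-y\|\le a$.
\end{enumerate}
A Lipschitz quotient map has a multiple which is a $(D,0)$-quotient for some $D$.

Let $T$ be a uniform quotient map which is Lipschitz for large distances. As in \cite{DKLR}, let $L_1^T$ be its Lipschitz constant for distances at least $1$, and let $C^T>0$ be the supremum of those $c$ for which there is $d>0$ with $B(Ts,cr)\subset T(S\cap B(s,r))$ for all $s\in S$ and $r\ge d$. If $0<c<C^T$, then $T/c$ is an $(L_1^T/c,a)$-quotient for some $a$: in (Q2), take $s'=s$ when $\|y\|<d$.

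Likewise, by \cite[Corollary 4.3]{Z2}, the multiples of $(D,a)$-quotients are exactly the coarse quotient maps which are Lipschitz for large distances. Among them is every right inverse $f(Y)\tto Y$ of a coarse Lipschitz embedding $f:Y\tto X$.

\medskip
Here is the main nonlinear result. It requires no separability.

\begin{thm}\label{main}
Let $X$ be a reflexive space which has an equivalent AUS norm. Let $T$ be a $(D,a)$-quotient from a subset $S$ of $X$ to $Y$, and let $\eps>0$. There is a norm $|\cdot|$ on $Y$ with $(D+\eps)^{-1}\|\cdot\|\le|\cdot|\le\|\cdot\|$ such that
$$\ov\delta_{|\cdot|}(t)\ge\ov\delta_X\Big(\frac t{4D}\Big)-\eps\qquad(0<t\le1).$$
More precisely, if $0<t\le 1$, $|y|=1$ and $(u_i)$ is a null family with $\lim\|u_i\|\ge t$, then
\begin{equation}\label{precise}
\lim|y+u_i|\ge1+\ov\delta_X\Big(\frac t{4D}\Big)-\eps.
\end{equation}
If $a=0$, all this holds with $\eps=0$.
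\end{thm}

The modulus $\ov\delta_X$ is that of the given norm, which need not be AUS. As in the fork argument of \cite{LR}, we start from a point of $S$ at which lifting is hard. The difference is that this point depends on a functional, and that we follow a long path from it. The device of attaching a norm to each scale and then averaging is due to Godefroy, Kalton and Lancien \cite{GKL}, who used it for AUS norms and uniform homeomorphisms.

\begin{proof}
For $R>0$ let $H_R$ be the set of all $h\in Y^*$ for which there is a point $s\in S$ such that
\begin{equation}\label{witness}
h(Ts'-Ts)\le R\quad\text{for all }s'\in S\text{ with }\|s'-s\|\le R.
\end{equation}
If $R>a$, then (Q1) and (Q2) give, respectively, the inclusions
\begin{equation}\label{HR}
(D+a/R)^{-1}B_{Y^*}\subset H_R\subset(1-a/R)^{-1}B_{Y^*}.
\end{equation}
Hence
$$N_R(y)=\tfrac12\sup_{h\in H_R}h(y)+\tfrac12\sup_{h\in H_R}h(-y)$$
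is an equivalent norm on $Y$. Fix $0<\eta<1$.

\medskip\noindent\emph{Step 1. There is a function $\Psi\ge\|\cdot\|$ on $X$ such that $\lim\Psi(w+v_i)<\Psi(w)+\eta$ for every $w\in X$ and every null family in $2B_X$.}

Take an AUS norm with $\|\cdot\|\le\|\cdot\|_0\le K\|\cdot\|$, and denote its modulus by $\ov\rho_0$. Choose $A>2K$ so that $r\ov\rho_0(2K/r)<\eta$ for $r\ge A-2K$, and put $\Psi=\max\{A,\|\cdot\|_0\}$. If $\|w\|_0\le A-2K$, then $\Psi(w+v_i)=A=\Psi(w)$. Otherwise
$$\lim\|w+v_i\|_0\le\|w\|_0\big(1+\ov\rho_0(2K/\|w\|_0)\big)<\|w\|_0+\eta.$$
This proves Step 1. Note that $\Psi(0)=A$. We now fix $M$ so large that
\begin{equation}\label{M}
(1+\eta/2)(M-A-2)>M.
\end{equation}
Given $0<t\le1$, put $\tau=t/(4D)$, $\delta=\ov\delta_X(\tau)\le\frac14$ and $\gamma=\delta/\tau\le1$. The number $M$ does not depend on $t$.

\medskip\noindent\emph{Step 2. Let $R>0$ satisfy $a\le\eta R$, let $h\in H_{MR}$, and let $(g_i)\subset B_{Y^*}$ have weak$^*$ limit $g$ along an ultrafilter. Then, for almost all $i$,}
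$$h_i:=(1-\delta)h+\frac{\gamma}{2D}(g_i-g)\in(1+3\eta)H_R.$$

Replacing $T$ by the map $s\mapsto T(Rs)/R$ on $S/R$, we may assume that $R=1$ and $a\le\eta$. Suppose that the assertion fails. After restricting the index set, no $h_i$ belongs to $(1+3\eta)H_1$.

Let $s$ be any point of $S$. For each $i$ there is $s_i\in S$ with $\|s_i-s\|\le1$ such that $z_i=Ts_i-Ts$ satisfies $h_i(z_i)>1+3\eta$. By reflexivity $s_i-s=x+v_i$, where $\|x\|\le1$ and $(v_i)$ is a null family in $2B_X$. Let $b=\lim\|v_i\|$. By (Q1) the family $(z_i)$ is bounded, and
$$\lim_i(g_i-g)(z_i)=\lim_j\lim_i g_i(z_i-z_j)\le\lim_j\lim_i\big(D\|v_i-v_j\|+a\big)\le2Db+\eta.$$
Therefore
$$1+3\eta\le(1-\delta)\lim h(z_i)+\gamma b+\eta/2.$$
On the other hand $(1-\delta)\|x\|+\gamma b\le1$ by \eqref{affine}. It follows that $\lim h(z_i)>\|x\|+2\eta$. Together with Step 1, this shows that for all $s\in S$ and $w\in X$ there is a point $s'=s+x+v\in S$ with
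$$\|x\|\le1,\qquad h(Ts'-Ts)\ge\|x\|+2\eta,\qquad\Psi(w+v)\le\Psi(w)+\eta.$$

Start from a point $s^0$ which shows, as in \eqref{witness}, that $h\in H_M$. Apply the last statement repeatedly, taking for $w$ the sum of the vectors $v$ already chosen. We obtain points $s^n=s^0+\sum_{k=1}^n(x^k+v^k)\in S$ with $\|\sum_{k=1}^nv^k\|\le A+n\eta$. Put $\ell_n=\sum_{k=1}^n(\|x^k\|+\eta)\le2n$. Then
$$\|s^n-s^0\|\le\ell_n+A,\qquad h(Ts^n-Ts^0)\ge\ell_n+n\eta\ge(1+\eta/2)\ell_n.$$
The increments of $(\ell_n)$ lie in $[\eta,2]$, so $M-A-2\le\ell_n\le M-A$ for some $n$. For this $n$ we have $\|s^n-s^0\|\le M$, while $h(Ts^n-Ts^0)>M$ by \eqref{M}. This contradicts the choice of $s^0$.

\medskip\noindent\emph{Step 3. Construction of the norm.}

Let $y\in Y$ and let $(u_i)$ be a null family with $\lim\|u_i\|\ge t$. Apply Step 2 with $g_i\in B_{Y^*}$ such that $g_i(u_i)=\|u_i\|$. For $h\in H_{MR}$ we have
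$$\lim h_i(y+u_i)=(1-\delta)h(y)+\frac\gamma{2D}\lim\|u_i\|\ge(1-\delta)h(y)+2\delta.$$
Take the supremum over $h$, do the same for $-y$ and $(-u_i)$, and average. Whenever $a\le\eta R$, this gives
\begin{equation}\label{scales}
(1+3\eta)\lim N_R(y+u_i)\ge(1-\delta)N_{MR}(y)+2\delta.
\end{equation}

If $a=0$, let $|\cdot|=\sup_{R>0}N_R$. This norm does not depend on $\eta$, and lies between $D^{-1}\|\cdot\|$ and $\|\cdot\|$ by \eqref{HR}. From \eqref{scales} we get $(1+3\eta)\lim|y+u_i|\ge(1-\delta)|y|+2\delta$. Letting $\eta\to0$ yields \eqref{precise} with $\eps=0$.

If $a>0$, choose an integer $m\ge1/\eta$, put $R_k=M^ka/\eta$, and define
$$|y|=\frac{1-\eta}m\sum_{k=0}^{m-1}N_{R_k}(y).$$
By \eqref{HR},
$$\frac{1-\eta}{D+\eta}\|y\|\le|y|\le\|y\|\qquad\text{and}\qquad\frac{1-\eta}m\sum_{k=1}^{m}N_{R_k}(y)\ge|y|-\eta\|y\|.$$
For $|y|=1$, averaging \eqref{scales} over $R_0,\dots,R_{m-1}$ therefore gives
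$$(1+3\eta)\lim|y+u_i|\ge(1-\delta)\Big(1-\eta\frac{D+\eta}{1-\eta}\Big)+2(1-\eta)\delta.$$
The theorem follows if $\eta$ is small enough in terms of $D$ and $\eps$.
\end{proof}

Let us deduce a stronger form of \cite[Theorem 3.1]{DKLR}.

\begin{cor}\label{recover}
Let $X$ have an equivalent norm with property $(\beta)$, and let $T$ be a uniform quotient map from a subset of $X$ onto $Y$ which is Lipschitz for large distances. Let $0<t_0\le1$ and $\alpha\ge0$. Suppose that to each $y\in S_Y$ and $\eta>0$ corresponds a normalized basic sequence $(e_n)$ with $\sup_n\|y+t_0e_n\|\le1+\alpha+\eta$. Then
$$\ov\beta_X\Big(\frac{C^Tt_0}{8L_1^T}\Big)\le\ov\delta_X\Big(\frac{C^Tt_0}{4L_1^T}\Big)\le\alpha.$$
\end{cor}

\begin{proof}
The first inequality is (A). By (D) the space $Y$ is reflexive, so the sequences $(e_n)$ are weakly null. Let $D>L_1^T/C^T$ and $\eps>0$. By (B) we can apply Theorem \ref{main} to a multiple of $T$. Put $\mu=\sup_{y\in S_Y}|y|\le1$. For $y\in S_Y$, inequality \eqref{precise} applied to $y/|y|$ gives
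$$|y|\big(1+\ov\delta_X(t_0/(4D))-\eps\big)\le\lim|y+t_0e_n|\le\mu(1+\alpha+\eta).$$
Take the supremum over $y$, divide by $\mu$, and let $\eps,\eta\to0$ and $D\to L_1^T/C^T$.
\end{proof}

\section{The beta modulus of a separable space after renorming}\label{linear}

A reflexive space whose norm is AUC of power type $p$ and satisfies $\ov\rho(t)=O(t^q)$, $q>1$, has a $(\beta)$-modulus of power type $q(p-1)/(q-1)$; see \cite{DKRRZ} and \cite[Theorem 4.1]{DKLR2}. This exponent exceeds $p$ when $q<p$. We show that the loss disappears after renorming.

\begin{thm}\label{beta}
Let $Y$ be a separable space which has an equivalent norm with property $(\beta)$. There are an equivalent norm $|\cdot|$ on $Y$ and $K\ge1$ such that
$$\ov\beta_{|\cdot|}(t)\ge\ov\delta_Y(t/K)\qquad(0<t\le1).$$
\end{thm}

In this section $\delta$ denotes the function $\ov\delta_Y$. We assume that $\delta(t)>0$ for all $t>0$, since otherwise the theorem is trivial for large $K$.

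Regard $Y$ as a subspace of a space $W$ as in (C), with $\|y\|_W\le\|y\|\le L\|y\|_W$ for $y\in Y$. For an interval $J\subset\N$ let $P_J$ be the associated projection, and put $P_k=P_{[1,k]}$, $P_0=0$ and $Q_k=I-P_k$. We use only that
\begin{equation}\label{fdd}
\|P_J\|\le1\qquad\text{and}\qquad\|w\|_W^q\le\|P_kw\|_W^q+\|Q_kw\|_W^q.
\end{equation}
These properties pass to blockings of the FDD. Fix $1<r<q$, let $r'$ be the conjugate exponent of $r$, and put $\theta=4^{-r'}$.

Our first lemma provides a convex function for which one tail in a convex combination can be doubled at no cost. The construction by an iterated supremum is in the spirit of Pisier's martingale renorming \cite{Pi}.

\begin{lem}\label{double}
There is an even convex function $\Phi$ on $W$ such that $\|w\|_W^r\le\Phi(w)\le(2\|w\|_W)^r$ and, for all $x,w\in W$ and $k\ge1$,
\begin{equation}\label{super}
\Phi\big((1-\theta)P_kx+\theta(w+Q_kw)\big)\le(1-\theta)\Phi(x)+\theta\Phi(w).
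\end{equation}
\end{lem}

\begin{proof}
Let $Z$ be the dense subspace of finitely supported elements of $W^*$. On $Z$ define $G_0(z)=\|z\|^{r'}$ and
$$G_{n+1}(z)=\sup_{k\ge1}\big[(1-\theta)G_n(P_k^*z)+\theta G_n(z+Q_k^*z)\big].$$
Taking $k$ large shows that $G_{n+1}\ge G_n$. We claim that $G_n(z)\le(2\|z\|)^{r'}$.

Fix $z$. The upper estimate in \eqref{fdd} also holds with exponent $r$, so by duality $W^*$ satisfies the lower $r'$-estimate with constant $1$. Thus the numbers $\mu_k=\|P_k^*z\|^{r'}-\|P_{k-1}^*z\|^{r'}$ are nonnegative, and $\|P_J^*z\|^{r'}\le\sum_{k\in J}\mu_k$ for every interval $J$.

Let $\mathcal M$ be the set of sequences $m=(m_k)$ which are nondecreasing with values in $\{1,2,4,\dots\}$ on a finite initial interval of $\N$, and zero afterwards. Let $mz$ be obtained by multiplying the $k$th coordinate of $z$ by $m_k$, and put $V(m)=\sum_km_k^{2r'}\mu_k$. The sets $J_j=\{k:m_k\ge2^j\}$ are intervals, so $\|P_{J_j}^*z\|\le4^{-j}V(m)^{1/r'}$. Since
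$$mz=P_{J_0}^*z+\sum_{j\ge1}2^{j-1}P_{J_j}^*z,$$
we get $G_0(mz)\le2^{r'}V(m)$. Let $m'$ and $m''$ be obtained from $m$ by multiplying the terms of index greater than $k$ by $0$ and by $2$, respectively. Both belong to $\mathcal M$, and
$$(1-\theta)V(m')+\theta V(m'')=V(m)$$
by the choice of $\theta$. By induction, $G_n(mz)\le2^{r'}V(m)$ for all $n$ and all $m\in\mathcal M$. The claim follows by taking for $m$ the indicator of a long initial interval.

The limit $G=\lim G_n$ is even and satisfies
$$\|z\|^{r'}\le G(z)\le(2\|z\|)^{r'},\qquad G(z)\ge(1-\theta)G(P_k^*z)+\theta G(z+Q_k^*z).$$
Put $\Phi(w)=r2^r\sup_{z\in Z}\big(z(w)-G(z)/r'\big)$. The bounds on $G$ give those on $\Phi$. The last inequality for $G$ gives \eqref{super}, because
\[z\big((1-\theta)P_kx+\theta(w+Q_kw)\big)=(1-\theta)(P_k^*z)(x)+\theta(z+Q_k^*z)(w).\qedhere\]
\end{proof}

We shall compose $\Phi$ with a convex function, and so we have to replace $\delta(t)$ by a convex function of $t^r$. The next lemma makes room for this. Put
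$$\omega(t)=\sum_{l\ge3}2^{lr}\delta(2^{-l}t)\qquad(t\ge0).$$

\begin{lem}\label{improve}
We have $\delta(t)=O(t^q)$ at $0$, so that $\omega$ is finite, continuous and nondecreasing. There is a bounded function $f:B_Y\to[0,\infty)$ such that, whenever $y_i\to y$ weakly in $B_Y$ along an ultrafilter,
\begin{equation}\label{fgain}
\lim f(y_i)\ge f(y)+\omega\big(\lim\|y_i-y\|\big).
\end{equation}
\end{lem}

\begin{proof}
Fix $0<\sigma\le\frac18$. The function $\chi(y)=\|y\|-(2L\|y\|_W)^q$ on $Y$ vanishes at $0$ and is negative for $\|y\|>\frac12$. So we can choose $y_0\in Y$ with $\|y_0\|\le\frac12$ and $\chi(y_0)\ge\sup\chi-\sigma^q$. Take $y_0^*\in S_{Y^*}$ with $y_0^*(y_0)=\|y_0\|$, and $k$ with $\|Q_ky_0\|_W\le\sigma$. Let $Y_0=\ker y_0^*\cap\ker P_k$. If $u\in Y_0$ and $\|u\|\le3\sigma$, then $\|y_0+u\|_W^q\le\|y_0\|_W^q+(4\sigma)^q$ by \eqref{fdd}. Since $\chi(y_0+u)\le\chi(y_0)+\sigma^q$, we obtain
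$$0\le\|y_0+u\|-\|y_0\|\le C\sigma^q,\qquad\text{where }C=1+(8L)^q.$$

By the Bartle--Graves theorem, the quotient map onto the finite-dimensional space $Y/Y_0$ has a continuous right inverse $\kappa$ with $\|\kappa(\xi)\|\le2\|\xi\|$. The map $\pi(y)=y-\kappa(y+Y_0)$ sends $B_Y$ into $3B_{Y_0}$. Thus
$$f_\sigma(y)=\|y_0+\sigma\pi(y)\|-\|y_0\|$$
maps $B_Y$ into $[0,C\sigma^q]$. If $y_i\to y$ weakly, then $\pi(y_i)-\pi(y)-(y_i-y)\to0$ in norm. As $\|y_0+\sigma\pi(y)\|\le1$, inequality \eqref{gain} gives
$$\lim f_\sigma(y_i)\ge f_\sigma(y)+\delta\big(\sigma\lim\|y_i-y\|\big).$$
Applied to a normalized null family, this shows that $\delta(\sigma)\le C\sigma^q$. Since $r<q$, the series $f=\sum_{l\ge3}2^{lr}f_{2^{-l}}$ converges uniformly, and its sum satisfies \eqref{fgain}.
\end{proof}

Passing from an asymptotic estimate to an estimate for a blocking, and then renorming by a supremum over families of intervals, is a classical strategy \cite{Pr,KOS,OS}. We need the following version of the first step. The letter $\mathcal J$ always denotes a finite family of pairwise disjoint finite intervals of $\N$.

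\begin{lem}\label{block}
After a blocking of the FDD, the following hold.
\begin{enumerate}
\item[(a)] There is $C_1\ge1$ with $\sum_{J\in\mathcal J}\omega(\|P_Jy\|_W)\le C_1$ for all $y\in B_Y$ and all $\mathcal J$.
\item[(b)] The subspace $Y_1=\{y\in Y:\sum_k\|Q_ky\|_W<\infty\}$ is dense in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\eps_j>0$ such that $\eps_{j+1}\le\eps_j/2$ and $\omega(t+\eps_j)\le\omega(t)+2^{-j}$ for $0\le t\le1$. We construct $1=k_1<k_2<\cdots$ so that for every $y'\in B_Y$ there is $y''\in B_Y$ with
\begin{equation}\label{cut}
\|P_{k_j}(y''-y')\|_W\le\eps_j/2,\qquad f(y'')+\omega(\|Q_{k_{j+1}}y'\|_W)\le f(y')+2^{-j}.
\end{equation}
Given $k_j$, every sufficiently large $k_{j+1}$ has this property. Otherwise there are integers $n_i\to\infty$ and vectors $y_i\in B_Y$ for which no $y''$ exists when $k_{j+1}=n_i$ and $y'=y_i$. Let $y$ be the weak limit of $(y_i)$ along a free ultrafilter. Then $P_{k_j}(y-y_i)\to0$ and $\lim\|Q_{n_i}y_i\|_W\le\lim\|y_i-y\|$. By \eqref{fgain}, $y''=y$ works for almost all $i$, a contradiction.

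We may therefore also require that $\|Q_{k_{j+1}}y\|_W\le2^{-j}$ for the first $j$ terms $y$ of a fixed dense sequence in $Y$. The blocking with partial sum projections $P_{k_j}$ then satisfies (b).

Fix $y\in B_Y$ and put
$$\nu_j=\inf\{f(y'):\ y'\in B_Y,\ \|P_{k_j}(y'-y)\|_W\le\eps_j\}.$$
This is a nondecreasing sequence in $[0,\sup f]$. Let $l\ge j+2$. If $y'$ is admissible for $\nu_l$, then the vector $y''$ of \eqref{cut} is admissible for $\nu_j$, and $\|(P_{k_l}-P_{k_{j+1}})y\|_W\le\|Q_{k_{j+1}}y'\|_W+\eps_j$. Hence
$$\omega\big(\|(P_{k_l}-P_{k_{j+1}})y\|_W\big)\le\nu_l-\nu_j+2^{1-j}.$$
For the blocked FDD this says that $\omega(\|P_{[m,l]}y\|_W)\le\nu_l-\nu_{m-2}+2^{3-m}$ when $3\le m\le l$. When we sum over $\mathcal J$, each increment $\nu_{j+1}-\nu_j$ is counted at most twice. At most two intervals of $\mathcal J$ have $m\le2$. So (a) holds with $C_1=2\sup f+2+2\omega(1)$.
\end{proof}

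\begin{proof}[Proof of Theorem \ref{beta}]
We use the blocked FDD, for which \eqref{super} remains true. Define
$$\psi(u)=\sum_{j\ge0}\delta(2^{-j})\max\{2^{jr}u-1,0\}\qquad(u\ge0).$$
This function is convex and nondecreasing. Since $\delta(t)=O(t^q)$, we have $\psi(u)\le C_2u$ for some $C_2$. Moreover,
\begin{equation}\label{psi}
\delta(t/4)\le\psi(t^r)\le\omega(8t)\qquad(0<t\le2).
\end{equation}
For the first inequality, keep only the term with $2\le2^jt<4$. For the second, each nonzero term has $2^{l-1}<2^jt\le2^l$ for some $l\ge1$, and is at most $2^{lr}\delta(2^{-(l+2)}8t)$. Different $j$ give different $l$.

Define $F:W\to[0,\infty]$ by
$$F(w)=\sup_{\mathcal J}\sum_{J\in\mathcal J}\psi\big(\Phi(P_Jw)\big).$$
It is even, convex and lower semicontinuous, and $F(0)=0$. It has the following properties.
\begin{enumerate}
\item[(F1)] $F(w)\ge F(P_kw)+F(Q_kw)$.
\item[(F2)] Inequality \eqref{super} holds with $F$ in place of $\Phi$.
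\item[(F3)] $F(w)\ge\delta(t/4)$ if $0<t\le2$ and $\|w\|_W\ge t$.
\item[(F4)] $F(y)\le16C_1\|y\|$ if $y\in Y$ and $\|y\|\le\frac1{16}$.
\item[(F5)] $F(Q_ky)\to0$ as $k\to\infty$, for every $y\in Y$.
\end{enumerate}
Property (F1) is immediate. Property (F2) holds because the projections commute and $\psi$ is convex and nondecreasing. For (F3), use a single long initial interval and \eqref{psi}. For $\|y\|=\frac1{16}$ we have $\psi(\Phi(P_Jy))\le\omega(16\|P_Jy\|_W)$, so (F4) follows from Lemma \ref{block}(a) and convexity. If $y_1\in Y_1$, then
$$F(Q_ky_1)\le2^rC_2\sum_{m\ge k}\|Q_my_1\|_W^r\to0.$$
For general $y\in Y$ we have $F(Q_ky)\le\frac12F(2Q_ky_1)+\frac12F(2(y-y_1))$. So (F5) follows from (F4) and Lemma \ref{block}(b).

Let $b=\frac12\delta(1/(128L))$ and $B=\{y\in Y:F(y)\le b\}$. By (F3), $B\subset\frac1{32}B_Y$. By (F4), $B$ is a neighborhood of $0$ in $Y$, and $F\le C_1$ on $2B$. Thus $B$ is the closed unit ball of an equivalent norm $|\cdot|$. Fix $K_1\ge1$ with $|\cdot|\le K_1\|\cdot\|_W$ on $Y$. For $y\in Y$ and $\xi\ge0$,
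\begin{equation}\label{modular}
F(y)\le b-\xi\quad\Longrightarrow\quad|y|\le1-\frac{\xi}{2C_1}.
\end{equation}
Indeed, $\lambda=\xi/C_1$ is at most $1$, and $F((1+\lambda)y)\le(1-\lambda)F(y)+\lambda F(2y)\le b$.

Now let $0<t\le1$ and $x,x_n\in B$, with $|x_n-x_m|\ge t$ for $n\ne m$. Put $d=\delta(t/(12K_1))$ and let $0<\eta<\theta d/4$. By (F5), choose $k$ with $F(Q_kx/\eta)\le1$. Since $(P_kx_n)_n$ has a convergent subsequence, some $w=x_n$ satisfies $\|Q_kw\|_W\ge t/(3K_1)$. By (F1) and (F3), $F(P_kw)\le b-d$ and $F(P_kx)\le b$.

The vector $z=(1-\theta)P_kx+\theta w$ is the midpoint of
$$(1-\theta)P_kx+\theta P_kw\qquad\text{and}\qquad(1-\theta)P_kx+\theta(w+Q_kw).$$
At the first point $F\le b-\theta d$ by convexity. At the second $F\le b$ by (F2). Hence $F(z)\le b-\theta d/2$. The vector $y=(1-\theta)x+\theta w=z+(1-\theta)Q_kx$ lies in $Y$, and
$$F\Big(\frac y{1+\eta}\Big)\le F(z)+\eta F(Q_kx/\eta)\le b-\frac{\theta d}4.$$
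By \eqref{modular}, $|y|\le(1+\eta)(1-\theta d/(8C_1))$. Finally, $\frac12(x+w)=\lambda y+(1-\lambda)w$ with $\lambda=1/(2-2\theta)\in[\frac12,1]$. As $\eta$ is arbitrarily small,
$$\inf_n\frac{|x+x_n|}2\le1-\frac{\theta d}{16C_1}.$$
Since $\delta(t)/t$ is nondecreasing, the theorem holds with $K=192K_1C_1/\theta$.
\end{proof}

\section{Isomorphic consequences}\label{iso}

We can now prove \eqref{new}.

\begin{thm}\label{transfer}
Let $X$ have an equivalent norm with property $(\beta)$, and let $T$ be a $(D,a)$-quotient from a subset of $X$ to a separable space $Y$.
\begin{enumerate}
\item[(i)] If $a=0$, there are an equivalent norm $|\cdot|$ on $Y$ and $K\ge1$ such that
$$\ov\beta_{|\cdot|}(t)\ge\ov\delta_X(t/K)\qquad(0<t\le1).$$
\item[(ii)] In general, for every nondecreasing $\varphi:(0,1]\to(0,1]$ with $\lim_{t\to0}\varphi(t)=0$, there are an equivalent norm $|\cdot|$ on $Y$ and $K\ge1$ such that
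$$\ov\beta_{|\cdot|}(t)\ge\varphi(t)\,\ov\delta_X(t/K)\qquad(0<t\le1).$$
\end{enumerate}
Without separability, both statements hold with $\ov\delta_{|\cdot|}$ in place of $\ov\beta_{|\cdot|}$.
\end{thm}

\begin{proof}
Theorem \ref{main} applies by (B). If $Y$ is separable, Theorem \ref{beta} applies to every equivalent norm on $Y$ by (D). This proves both versions of (i).

For (ii) we may assume that $X$ is AUC. Put $\varphi_1(t)=\varphi(\sqrt t)\ge\varphi(t)$, and choose $1=t_0>t_1>\cdots$ tending to $0$ with $\varphi_1(t_j)\le2^{-j}$. For $j\ge1$ let $|\cdot|_j$ be given by Theorem \ref{main} with $\eps=\frac12\ov\delta_X(t_j/(8D^2))$, and let $N=\sum_{j\ge1}2^{-j}|\cdot|_j$. All these norms lie between $(2D)^{-1}\|\cdot\|$ and $\|\cdot\|$.

Let $N(y)=1$ and let $(u_i)$ be a null family with $\lim N(u_i)=t\in(t_j,t_{j-1}]$. Then $(2D)^{-1}\le|y|_j\le2D$ and $\lim\|u_i\|/|y|_j\ge t/(2D)$. By \eqref{precise},
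$$\lim|y+u_i|_j\ge|y|_j+\frac1{4D}\,\ov\delta_X\Big(\frac t{8D^2}\Big).$$
For the other indices $l$ we have $\lim|y+u_i|_l\ge|y|_l$. Since $2^{-j}\ge\varphi_1(t)/2$, Lemma \ref{moduli} gives
$$\ov\delta_N(t)\ge\frac{\varphi_1(t)}{8D}\,\ov\delta_X\Big(\frac t{8D^2}\Big)\ge\varphi_1(t)\,\ov\delta_X\Big(\frac t{64D^3}\Big).$$
This is the statement for arbitrary $Y$. If $Y$ is separable, apply Theorem \ref{beta} to $(Y,N)$, and let $K_0$ be the resulting constant. We have
$$\varphi_1(t/K_0)\ge\varphi(\min\{t,1/K_0\})\ge\varphi(1/K_0)\varphi(t),$$
so (ii) holds with $K=64D^3K_0/\varphi(1/K_0)$.
\end{proof}

\begin{cor}\label{power}
Let $X$ have property $(\beta_p)$, where $1<p<\infty$, and let $Y$ be separable.
\begin{enumerate}
\item[(i)] If $Y$ is a Lipschitz quotient of a subset of $X$, then $Y$ has an equivalent norm with property $(\beta_p)$.
\item[(ii)] Suppose that $Y$ coarse Lipschitz embeds into $X$, or is a uniform or coarse quotient of a subset of $X$ by a map which is Lipschitz for large distances. Then $Y$ has an equivalent norm which has property $(\beta_q)$ for all $q>p$.
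\end{enumerate}
\end{cor}

\begin{proof}
Combine (A) and Theorem \ref{transfer}, with $\varphi(t)=1/\log(e/t)$.
\end{proof}

\begin{rmk}
For $1<p<\infty$, Kalton \cite{K1} constructed two uniformly homeomorphic separable spaces, one of which has property $(\beta_p)$ while the other has no equivalent AUC norm of power type $p$; see \cite{DKR}. So when $a>0$ one cannot take $\eps=0$ in Theorem \ref{main}, $\varphi=1$ in Theorem \ref{transfer}(ii), or $q=p$ in Corollary \ref{power}(ii). The hypothesis on $X$ cannot be omitted either, since $\ov\delta_{\ell_1}(t)=t$ and $c_0$ is a linear quotient of $\ell_1$.
\end{rmk}

We close with a second application of Theorem \ref{beta}. Let $[\N]^{\le h}$ be the set of strictly increasing sequences in $\N$ of length at most $h$. If $Y$ is umbel $p$-convex with constant $\Pi$, the defining inequality in \cite{BG} has the following immediate consequence, which is all that we use.
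\begin{enumerate}
\item[(U)] Let $f:[\N]^{\le2^k}\to Y$ satisfy $\|f(n_1,\dots,n_i)-f(n_1,\dots,n_{i-1})\|\le1$ throughout, and let $c>0$. Suppose that whenever $1\le s<k$, $z\in Y$, and the length of $\bar n$ is an odd multiple of $2^s$ less than $2^k$,
$$\liminf_{j\to\infty}\ \inf_{\bar m}\|f(\bar n,j,\bar m)-z\|\ge c\,2^s,$$
where $\bar m$ ranges over the continuations of length $2^s-1$. Then $(k-1)c^p\le\Pi^p$.
\end{enumerate}
The next theorem answers \cite[Problem 2]{BG} for separable spaces. The map in its proof is modeled on the tree embeddings of \cite{BKL}.

\begin{thm}
Let $1<p<q<\infty$. Every separable umbel $p$-convex Banach space $Y$ has an equivalent norm with property $(\beta_q)$.
\end{thm}

\begin{proof}
By \cite[Theorem A]{BG}, $Y$ has an equivalent norm with property $(\beta)$, so it is reflexive. Fix $0<t\le1$. Let $\Gamma_0=B_Y$, and let $\Gamma_{m+1}$ be obtained from $\Gamma_m$ by removing its relatively weakly open subsets of diameter less than $t$. These are the derived sets which define the Szlenk index $\Sz(Y^*,t)$. Suppose that $\Gamma_k\ne\emptyset$. Let $\|\cdot\|_\sigma$ be a norm on $Y$ which induces the weak topology on $B_Y$.

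For sequences $A$ in $\N$ of length $|A|\le k$, we choose convex relatively weakly open sets $U_A\subset B_Y$ and points $y_A\in U_A\cap\Gamma_{k-|A|}$ such that
\begin{equation}\label{nested}
U_{(A,j)}\subset\{y\in U_A:\ \|y-y_A\|_\sigma<1/j,\ \|y-y_A\|>t/3\}.
\end{equation}
Start with $U_\emptyset=B_Y$. Given $U_A$ and $y_A$ with $|A|<k$, let $U=\{y\in U_A:\|y-y_A\|_\sigma<1/j\}$. The set $U\cap\Gamma_{k-|A|-1}$ has diameter at least $t$. So it contains a point $y_{(A,j)}$ with $g(y_{(A,j)}-y_A)>t/3$ for some $g\in S_{Y^*}$. Take $U_{(A,j)}=\{y\in U:g(y-y_A)>t/3\}$.

For $1\le i\le2^k$ write $i-1=2^{s_1}+\dots+2^{s_l}$ with $s_1>\dots>s_l\ge0$, and put
$$A(n_1,\dots,n_i)=(n_{1+2^{s_1}},\,n_{1+2^{s_1}+2^{s_2}},\dots,n_i).$$
This sequence has length $l\le k$, and is empty if $i=1$. Define
$$f(n_1,\dots,n_h)=\sum_{i=1}^hy_{A(n_1,\dots,n_i)}.$$

Let $s$ and $\bar n$ be as in (U), and let $h$ be the length of $\bar n$. For $h<i\le h+2^s$, the binary expansion of $i-1$ begins with that of $h$. So the corresponding sequences $A(\cdot)$ along $(\bar n,j,\bar m)$ all begin with $(A_0,j)$, where $A_0$ depends only on $\bar n$. By convexity, for any choice of continuations $\bar m_j$,
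$$w_j:=2^{-s}\big(f(\bar n,j,\bar m_j)-f(\bar n)\big)\in U_{(A_0,j)}.$$
By \eqref{nested}, $w_j\to y_{A_0}$ weakly and $\|w_j-y_{A_0}\|>t/3$. For every $z\in Y$ it follows that
$$\liminf\|w_j-z\|\ge\max\{\|z-y_{A_0}\|,\ t/3-\|z-y_{A_0}\|\}\ge t/6.$$
Thus (U) applies with $c=t/6$, and we conclude that $\Sz(Y^*,t)\le2+(6\Pi/t)^p$.

By \cite[Theorem 4.8 and Proposition 2.6]{GKL}, a separable space whose Szlenk index at $t$ is $O(t^{-p})$ has, for each $q>p$, an equivalent norm whose dual norm is weak$^*$ AUC of power type $q$. Applied to $Y^*$, this gives an equivalent AUC norm of power type $q$ on $Y$. Theorem \ref{beta} completes the proof.
\end{proof}

\begin{rmk}
We do not know whether Theorem \ref{beta} holds for nonseparable spaces. It is the only reason for the separability assumption in Theorem \ref{transfer} and Corollary \ref{power}.
\end{rmk}

\end{document}
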